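\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rm}[Thm]{Remark}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\HH{{\mathbb H}}
\def\RP{{\mathbb R}{\mathbb P}}
\def\CP{{\mathbb C}{\mathbb P}}

\begin{document}

\title[Transcendental submanifolds by counting points]{Transcendental submanifolds of $\RP^n$\\ by counting points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Akbulut and King that a nonsingular algebraic subset of $\RP^n$ need not be isotopic to the real part of a nonsingular complex algebraic subset of $\CP^n$. The self-intersection formula and a count of points modulo $2$ take the place of the Barth--Larsen theorem.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

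Let $M\subset\RP^n$ be a closed smooth submanifold. It is called {\it transcendental} if it is not isotopic to the real part of any nonsingular complex algebraic subset of $\CP^n$ defined over $\R$. Akbulut and King found such manifolds in \cite{ak1}, and proved in \cite{ak2} that some of them can be approximated by nonsingular algebraic subsets of $\RP^n$ (see also \cite{a}). Their proof uses imbedding theorems for projective spaces, algebraic approximation, resolution of singularities and the Barth--Larsen theorem \cite{l}. The simplest earlier proof we know is that of Kucharz \cite{k}, who wrote down examples of every dimension $m$ and codimension $c$ with $m-2\geq c\geq 2$. There, and in the further work \cite{kh}, the obstruction still comes from the Barth--Larsen theorem, which determines the integral cohomology of a nonsingular complex subvariety in low degrees.

Here we prove the theorem of \cite{ak2} with none of these tools, and with no Lefschetz theorem or Hodge theory. The point is to choose $M$ so that the obstruction is numerical. A nonsingular complex model of $M$ would have three intersection numbers satisfying $a_2^3=a_0a_3^2$, while its real points would force $a_0$ to be even and $a_2$ to be odd.

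\section{Preliminaries}

An algebraic set $V\subset\RP^n$ is {\it nonsingular of codimension $c$} if, in a Zariski neighborhood of each of its points, it is the zero set of $c$ homogeneous polynomials whose gradients are independent at that point. We will use the standard fact that the zero set of a transverse section of a complex (or real) vector bundle is Poincar\'e dual to its top Chern (or Stiefel--Whitney) class.

Let $h\in H^2(\CP^n;\Z)$ and $\omega\in H^1(\RP^n;\Z_2)$ be the hyperplane classes; the same letters denote their pullbacks. For a connected nonsingular algebraic set $X\subset\CP^n$ of complex dimension $m$ with normal bundle $N$, and for a closed smooth submanifold $V^m\subset \RP^n$, put
\begin{align*}
a_k(X)&=\langle c_1(N)^k\,h^{m-k},[X]\rangle\in\Z,\\
b_k(V)&=\langle w_1(V)^k\,\omega^{m-k},[V]\rangle\in\Z_2
\end{align*}
for $0\leq k\leq m$. Then $a_0(X)$ is the degree of $X$, so it is positive. The numbers $b_k(V)$ do not change under isotopy.

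The first lemma comes from the self-intersection formula, which Hartshorne \cite{h1} combined with the hard Lefschetz theorem to prove Barth's theorem on rational cohomology. We need only the formula.

\begin{Lem}\label{square}
If $n=2m-3$, then the integers $a_k=a_k(X)$ satisfy $a_2^3=a_0a_3^2$.
\end{Lem}

\begin{proof}
Let $c=m-3$ be the codimension of $X$, let $\lambda=c_1(N)$, and let $\iota\colon X\to\CP^n$ be the inclusion. The Gysin map $\iota_!$ multiplies a class by the Thom class of a tubular neighborhood and extends it by zero. Hence $\iota^*\iota_!x=x\cdot e$, where $e$ is the Euler class of $N$, and in particular
$$\lambda\cdot\iota^*\iota_!1=\iota^*\iota_!\lambda .$$
The cohomology of $\CP^n$ is generated by $h$, so pairing with $h^m$ and $h^{m-1}$ shows that $\iota_!1=a_0h^c$ and $\iota_!\lambda=a_1h^{c+1}$. Therefore
$$a_0\,\lambda h^c=a_1\,h^{c+1}\quad\text{in } H^*(X;\Z).$$
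Multiply by $\lambda^kh^{2-k}$ and evaluate on $[X]$ to get $a_0a_{k+1}=a_1a_k$ for $k=0,1,2$. So with $t=a_1/a_0$ we have $a_2=a_0t^2$ and $a_3=a_0t^3$.
\end{proof}

The second lemma is a classical comparison of real and complex intersection numbers (cf.\ \cite{bh}). We include the proof.

\begin{Lem}\label{parity}
If $n$ is odd and $X$ is defined over $\R$ with real part $V$, then $a_k(X)\equiv b_k(V) \pmod 2$.
\end{Lem}

\begin{proof}
Consider the rank $m$ bundle $E=(\det N)^{\oplus k}\oplus\mathcal O(1)^{\oplus(m-k)}$ on $X$. It is defined over $\R$. It is generated by its global sections, because $\mathcal O(1)$ and $T\CP^n$ are, and $N$ is a quotient of $T\CP^n|_X$. By Bertini's theorem \cite[III.10.9]{h2}, all sections of $E$ outside a proper algebraic subset of $H^0(X,E)$ are transverse to zero. The real sections are Zariski dense in $H^0(X,E)$, so one of them, $\sigma$, is transverse. It has exactly $\langle c_m(E),[X]\rangle=a_k(X)$ zeros.

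The restriction $\sigma|_V$ is a section of the real part $E_\R$ of $E$. It is also transverse, since at a real zero the derivative of $\sigma$ is the complexification of the derivative of $\sigma|_V$. The real part of $N$ is the normal bundle of $V$, whose first Stiefel--Whitney class is $w_1(V)$ because $\RP^n$ is orientable. So $w_m(E_\R)=w_1(V)^k\omega^{m-k}$, and the number of real zeros of $\sigma$ is $b_k(V)$ modulo $2$. The other zeros come in conjugate pairs.
\end{proof}

Now we describe the examples. Fix $l\geq1$ and put $r=4l$, $m=r+1$ and $n=2r-1=2m-3$. Identify $\R^r$ with $\HH^l$, where $\HH$ denotes the quaternions, and write the points of $\RP^n$ as $[u:v]$ with $u,v\in\HH^l$. Let
$$M=\{\,[u:v]\in\RP^n \mid u,\ v,\ iu+jv \text{ are linearly dependent over }\R\,\}.$$

\begin{Lem}\label{example}
$M$ is a connected nonsingular algebraic subset of $\RP^n$ of dimension $m$, with $b_0(M)=0$ and $b_2(M)=1$.
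\end{Lem}

\begin{proof}
Regard $f_1=u$, $f_2=v$ and $f_3=iu+jv$ as linear maps $\R^{2r}\to\R^r$. They have two properties.

\smallskip
(a) {\it Every nontrivial real combination of $f_1,f_2,f_3$ is onto.} Indeed $xf_1+yf_2+zf_3=(x+zi)u+(y+zj)v$, and one of the two quaternion coefficients is nonzero.

\smallskip
(b) {\it At each $(u,v)\neq0$ the vectors $f_1,f_2,f_3$ span at least a plane.} This is clear if $u,v$ are independent. Otherwise $(u,v)=(x\xi,y\xi)$ with $\xi\neq0$ and real $(x,y)\neq0$. The span then contains $\xi$ and $(xi+yj)\xi$, which are independent because $xi+yj\notin\R$.

\smallskip
The set $M$ is defined by the $3\times3$ minors of the $r\times 3$ matrix $(f_1\ f_2\ f_3)$. Let $p\in\R^{2r}$ represent a point of $M$. By (b), some $2\times2$ minor $\Delta$ is nonzero at $p$. Permuting rows and columns, for this paragraph only, we may take it to be the upper left one. Where $\Delta\neq0$, Cramer's rule gives rational functions $s,t$ with denominator $\Delta$ such that the first two coordinates of
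$$g=f_3-sf_1-tf_2$$
vanish. There $M$ is the zero set of the remaining $r-2$ coordinates of $\Delta g$, which are cubic forms. By (a), the derivative
$$dg_p=\bigl(f_3-s(p)f_1-t(p)f_2\bigr)-f_1(p)\,ds_p-f_2(p)\,dt_p$$
differs from a map of rank $r$ by a map of rank at most $2$. So these $r-2$ cubics have independent gradients at $p$, and $M$ is nonsingular of dimension $n-(r-2)=m$.

At a point of $M$ the linear relation among $f_1,f_2,f_3$ is unique up to scale by (b), and it varies smoothly since $s$ and $t$ do. Thus projection identifies $M$ with the graph
$$\Gamma=\{\,([x:y:z],[u:v]) \mid xf_1+yf_2+zf_3=0\,\}\subset\RP^2\times\RP^n .$$
By (a), $\Gamma$ is an $\RP^{r-1}$-bundle over $\RP^2$, so it is connected, and its $r$ bilinear equations cut it out transversally. They form a section of the sum of $r$ copies of a line bundle with $w_1=\alpha+\omega$, where $\alpha$ generates $H^1(\RP^2;\Z_2)$. Hence $\Gamma$ is dual to $(\alpha+\omega)^r$, and since $n+1$ and $r$ are even,
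$$w_1(\Gamma)=3\alpha+(n+1)\omega+r(\alpha+\omega)=\alpha .$$
So for $k\leq2$, the number $b_k(M)$ is the coefficient of $\alpha^2\omega^n$ in $\alpha^k\omega^{m-k}(\alpha+\omega)^r$, which is $\binom{r}{2-k}$ modulo $2$. Finally $\binom r2=2l(4l-1)$ is even and $\binom r0=1$.
\end{proof}

\section{Transcendental submanifolds}

Our examples are algebraic from the start, so nothing has to be approximated. It remains to compare the three lemmas.

\begin{Thm}[Akbulut--King]\label{main}
Some closed smooth submanifolds of real projective spaces are transcendental, although arbitrarily small isotopies take them to nonsingular algebraic subsets. In fact, for every $l\geq1$ the manifold $M^{4l+1}\subset\RP^{8l-1}$ is itself a nonsingular algebraic set, and it is not isotopic to the real part of any nonsingular complex algebraic subset of $\CP^{8l-1}$ defined over $\R$.
\end{Thm}

\begin{proof}
By Lemma \ref{example}, $M$ is a nonsingular algebraic set. Suppose it is isotopic to the real part $V$ of a nonsingular algebraic set $X\subset\CP^n$ defined over $\R$. Since $V$ is connected, it lies in one component of $X$. This component is invariant under conjugation and has complex dimension $\dim V=m$, and we replace $X$ by it. Lemmas \ref{parity} and \ref{example} give
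$$a_0(X)\equiv b_0(M)=0,\qquad a_2(X)\equiv b_2(M)=1\pmod 2 .$$
So the equation $a_2^3=a_0a_3^2$ of Lemma \ref{square} has an odd number on the left and an even number on the right, which is impossible.
\end{proof}

\begin{Rm}
The smallest example is the $5$-manifold in $\RP^7$ on which the matrix
$$\begin{pmatrix}
u_0&u_1&u_2&u_3\\
v_0&v_1&v_2&v_3\\
-u_1-v_2&u_0+v_3&v_0-u_3&u_2-v_1
\end{pmatrix}$$
drops rank. The proof shows more generally that every closed connected submanifold $V^m\subset\RP^{2m-3}$ with $b_0(V)=0$ and $b_2(V)=1$ is transcendental. Since $b_2\neq0$ forces $\omega|_V\neq0$, these manifolds, unlike the ones constructed in \cite{ak2}, do not lie in an affine chart. Nor do we recover the whole range of dimensions in \cite{k}. Obstructions of a related numerical kind, obtained from the double point formula and congruences for Chern numbers, were used by Benoist \cite{b} for submanifolds of other real varieties.
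\end{Rm}

\begin{thebibliography}{99999}

\bibitem[A]{a} S.~Akbulut, Real algebraic structures, arXiv:math/0601105.

\bibitem[AK1]{ak1} S.~Akbulut and H.~King, Transcendental submanifolds of $\R^n$, Comment. Math. Helv. 68 (1993), 308--318.

\bibitem[AK2]{ak2} S.~Akbulut and H.~King, Transcendental submanifolds of $\RP^n$, Comment. Math. Helv. 80 (2005), 427--432.

\bibitem[B]{b} O.~Benoist, On the subvarieties with nonsingular real loci of a real algebraic variety, Geom. Topol. 28 (2024), 1693--1725.

\bibitem[BH]{bh} A.~Borel and A.~Haefliger, La classe d'homologie fondamentale d'un espace analytique, Bull. Soc. Math. France 89 (1961), 461--513.

\bibitem[H1]{h1} R.~Hartshorne, Varieties of small codimension in projective space, Bull. Amer. Math. Soc. 80 (1974), 1017--1032.

\bibitem[H2]{h2} R.~Hartshorne, Algebraic geometry, Graduate Texts in Math. 52, Springer, 1977.

\bibitem[K]{k} W.~Kucharz, Transcendental submanifolds of projective space, Comment. Math. Helv. 84 (2009), 127--133.

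\bibitem[KH]{kh} W.~Kucharz and J.~van Hamel, Transcendental manifolds in real projective space and Stiefel--Whitney classes, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 8 (2009), 267--277.

\bibitem[L]{l} M.~E.~Larsen, On the topology of complex projective manifolds, Invent. Math. 19 (1973), 251--260.

\end{thebibliography}
\end{document}
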